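\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[DIV=15]{typearea}
\usepackage{lmodern,microtype,cite,paralist}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\klarge}{$k$\textsf{-large}}

\title{Worst-Case Convergence of Asynchronous\\ Ordinal Hegselmann-Krause Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an ordinal Hegselmann-Krause system, an agent who sees $m$ nearby opinions adopts the $f(m)$-th largest of them. We consider asynchronous dynamics with $n$ agents and $\ell \le n$ distinct opinions and prove a dichotomy for all rank selectors $f$. If $-1 \le f(m+j)-f(m) \le j+1$ for all $m,j \ge 1$, then every sequence of updates reaches an equilibrium in $\O(n\ell\log\ell)$ steps. For every other selector, the dynamics can cycle.

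The best previous bounds were $\O(n^2\ell^2)$ for $1$-Lipschitz selectors and $\O(n^2\ell)$ for the median. In terms of $n$ alone, we improve the general bound from $\O(n^4)$ to $\O(n^2\log n)$.

We also construct a $1$-Lipschitz selector that admits $\Omega(n\ell\log\min\{\ell,n/\ell\})$ updates. Hence our bound is optimal up to a constant factor for $\ell \le n^{1-\varepsilon}$. For larger $\ell$, it is optimal up to a logarithmic factor.
\end{abstract}

\section{Introduction}

People tend to listen to those whose views are close to their own. Bounded-confidence models describe how this habit splits a population into clusters of like-minded agents. A basic question about such a model is whether stable clusters emerge at all, and how long this takes. In the Hegselmann-Krause system (HKS)~\cite{HK02}, each of $n$ agents holds a real number as an opinion and repeatedly replaces it by the average of all opinions within a fixed distance.

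Hoefer, Koglin, Lindner, and Schramek~\cite{HKLS26} recently introduced \emph{ordinal} HKS, in which agents choose one of the opinions they see. An agent who sees $m$ opinions takes the $f(m)$-th largest, for a given \emph{rank selector} $f$. The median, the maximum, and the $k$-th largest opinion (\klarge) are examples. Suppose agents update one at a time in adversarial order, starting from $\ell$ distinct opinions. The main theorem of~\cite{HKLS26} bounds the number of updates by $\O(n^2\ell^2)$ if $f$ is $1$-Lipschitz. The same paper gives bounds of $\O(n^2\ell)$ for the median and $\O(n\ell^2)$ for \klarge. It exhibits cycles for selectors that grow too fast, and asks whether every strictly $2$-Lipschitz selector admits a cycle.

\paragraph{Contribution and Outline.}
After fixing the model in Section~\ref{sec:model}, we state our main result in Section~\ref{sec:async}. It covers every rank selector, monotone or not. If $f$ stays within one rank of a $1$-Lipschitz selector, in a sense made precise below, the worst-case convergence time is $\O(n\ell\log\ell)$. Otherwise there is a cycle. This improves the bounds for $1$-Lipschitz selectors and for the median, and it answers the question above in the negative. For \klarge, a short separate argument gives the bound $2n(\ell-1)$.

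Our proof looks at one gap between consecutive opinions at a time and shows that it is crossed only $\O(n\log\ell)$ times. Run backwards, the dynamics become a process in which tokens slide downhill between adjacent stacks. In Section~\ref{sec:stacks} we analyze such processes by following groups of tokens as they merge and spread out.

Section~\ref{sec:lower} contains lower bounds. The maximum requires $\Omega(n\ell)$ updates in the worst case, so one might expect $\O(n\ell)$ to be the true bound. This is false. We give a $1$-Lipschitz selector for which the worst-case time is $\Theta(n\ell\log\ell)$ whenever $\ell \le n^{1-\varepsilon}$, for any fixed $\varepsilon>0$. For $\ell = n^{1-o(1)}$, our bounds leave a gap of at most a factor $\log n$, which we have not been able to close.

\paragraph{Related Work.}
With averaging, synchronous dynamics on the line converge in $\O(n^3)$ rounds~\cite{BBCN13} and can take $\Omega(n^2)$ rounds~\cite{WH15}. For asynchronous averaging, the known bounds concern the expected time to reach an approximate equilibrium~\cite{EB15,BHKLRS24}. Median updates on a fixed network were studied in~\cite{Mei22}.

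The closest work is~\cite{HKLS26}, and we know of no later improvement of its bounds. We build on three of its ideas. Our Lemma~\ref{lem:loads} slightly extends its inequalities for the loads on the two sides of a cut~\cite[Lemma~14]{HKLS26}. Our Lemma~\ref{lem:order} is a version of its ranking of loads by an iterated threshold map~\cite[Lemma~15]{HKLS26}. The two-cycle in Theorem~\ref{thm:main} is its Proposition~17, to which we add the mirror image. Ranking pairs of a resource and a load is also the standard way to bound improvement sequences in singleton congestion games~\cite{IMNSS05}.

Stack processes resemble the water transport problem of H\"aggstr\"om and Hirscher~\cite{HH15}, with barrels of different shapes. The fact that our islands never split is a discrete form of the monotonicity of the lap number for parabolic equations~\cite{Matano82}. We also use two familiar tools from data structures, random priorities~\cite{SA96} and the decomposition of a tree into paths by subtree weight~\cite{ST83}. None of our proofs relies on an external result.

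\section{Model and Notation}
\label{sec:model}

\paragraph{Hegselmann-Krause Systems.}
A \emph{rank selector} is a function $f:\N\to\N$ with $1 \le f(m)\le m$. In an $f$-HKS, each of $n$ agents holds a real opinion. An agent with opinion $u$ \emph{sees} all agents with opinions in $[u-1,u+1]$, including itself. If it sees $m$ agents, its \emph{best response} is the $f(m)$-th largest of their opinions, counted with multiplicity. The agent is \emph{unstable} if its best response differs from $u$. A state without unstable agents is an \emph{equilibrium}.

In an asynchronous \emph{update}, one unstable agent is activated and adopts its best response. The \emph{worst-case convergence time} is the supremum of the lengths of all sequences of updates. We write $\ell\ge 2$ for the number of distinct initial opinions. Updates never create new opinions.

\paragraph{Aggregation Functions.}
A selector $f$ is \emph{$k$-Lipschitz} if $0\le f(m+1)-f(m)\le k$ for all $m$, and \emph{strictly} so if it is not $(k-1)$-Lipschitz. The maximum, the minimum, both medians, and \klarge, given by $f(m)=\min\{k,m\}$, are $1$-Lipschitz. We call $f$ \emph{almost $1$-Lipschitz} if
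\[
 -1\;\le\; f(m+j)-f(m)\;\le\; j+1 \qquad\text{for all } m,j\ge 1 .
\]
Negating all opinions turns an $f$-HKS into an $f^*$-HKS, where $f^*(m)=m+1-f(m)$.

\paragraph{Stack Processes.}
A \emph{slot} is a pair $(j,h)\in\Z\times\N$. It lies in \emph{column} $j$ and \emph{row} $h$. A \emph{slot order} is a linear order $\prec$ on the slots such that
\[
 (j,h)\prec(j,h+1)
 \qquad\text{and}\qquad
 (i,x)\prec(j,y)\iff(i+1,x)\prec(j+1,y).
\]
We call the second property \emph{shift invariance}. The words \emph{above} and \emph{below} always refer to $\prec$.

In a \emph{stack process}, $n$ \emph{tokens} occupy distinct slots, and the tokens of each column fill its first slots. Every other slot contains a \emph{hole}. A \emph{move} exchanges the top token of a column with the lowest hole of an adjacent column. It is allowed only if the hole is below the token. Tokens and holes keep their identities, so tokens only descend and holes only ascend.

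\section{Asynchronous Dynamics}
\label{sec:async}

Our main result determines which selectors guarantee convergence, and shows that all of them guarantee fast convergence.

\begin{theorem}\label{thm:main}
Let $f$ be a rank selector.
\begin{compactenum}
\item If $f$ is almost $1$-Lipschitz, then every asynchronous $f$-HKS has a worst-case convergence time of $\O(n\ell\log\ell)$. The hidden constant does not depend on $f$.
\item Otherwise, there is an asynchronous $f$-HKS with three opinions that has a two-cycle.
\end{compactenum}
\end{theorem}

We derive it from the following statement, which we prove in Section~\ref{sec:stacks}.

\begin{theorem}\label{thm:stack}
Consider a stack process, for any slot order, whose $n$ tokens stay within $D\ge2$ consecutive columns. The number of moves between columns $0$ and $1$ is $\O(n\log D)$.
\end{theorem}

The reduction takes three short lemmas.

\begin{lemma}\label{lem:sandwich}
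If $f$ is almost $1$-Lipschitz, there is a $1$-Lipschitz selector $g$ with $g\le f\le g+1$.
\end{lemma}

\begin{proof}
Let $g(m)=\min_{m'\ge1}\bigl(f(m')+\max\{m-m',0\}\bigr)$. This is a minimum of functions of $m$ with increments in $\{0,1\}$, so it has such increments itself. The choice $m'=m$ gives $g\le f$. Since $f$ is almost $1$-Lipschitz, every term is at least $f(m)-1$.
\end{proof}

\begin{lemma}\label{lem:order}
For every $1$-Lipschitz selector $g$, there is a slot order in which $(j,x)\prec(j+1,y)$ holds if and only if $y>g(x+y-1)$.
\end{lemma}

\begin{proof}
The inequality $y>g(x+y-1)$ is preserved when $y$ increases or $x$ decreases. It is therefore equivalent to $U(x)\le y$ for a non-decreasing map $U:\N\to\N\cup\{\infty\}$. Put $U(\infty)=\infty$. For distinct slots $(i,x)$ and $(j,y)$ with $i\le j$, let $(i,x)\prec(j,y)$ if the iterate $U^{j-i}(x)$ is at most $y$, and let $(j,y)\prec(i,x)$ otherwise. This relation is shift invariant and orders each column by rows.

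Consider three slots $(i,x)$, $(j,y)$, $(k,w)$ with $i\le j\le k$. If $U^{j-i}(x)\le y$ and $U^{k-j}(y)\le w$, then $U^{k-i}(x)\le w$. If $U^{j-i}(x)>y$ and $U^{k-j}(y)>w$, then $U^{k-i}(x)>w$. So the relation has no cycle of length three, and it is a linear order.
\end{proof}

Now fix a \emph{cut} $\theta\in\mathbb{R}$ such that no opinion lies in $\theta+\Z$. Let the \emph{load} $L_j$ be the number of agents in the interval $(\theta+j-1,\theta+j)$, and place $L_j$ tokens in column $j$. An update either changes no load or transfers one unit of load between adjacent columns. In the latter case we transfer the top token, regardless of which agent moved.

\begin{lemma}\label{lem:loads}
Let $g$ be $1$-Lipschitz with $g\le f\le g+1$. In the slot order of Lemma~\ref{lem:order}, every token transferred by an update of an $f$-HKS lands above the slot it leaves.
\end{lemma}

\begin{proof}
Suppose an agent who sees $m$ agents moves from opinion $u$ to opinion $w$, across the point $\theta+j$. All loads refer to the state before the update. Put $s=L_j+L_{j+1}$.

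Let $u<w$. At least $f(m)$ agents lie in $[w,u+1]$, and all of them count towards $L_{j+1}$. The agents counted by $L_j$ are seen from $u$ and lie left of $w$. Hence
\begin{equation}\label{eq:right}
 L_{j+1}\ge f(m)\qquad\text{and}\qquad L_j\le m-f(m).
\end{equation}
If $s\le m$, then $g(s)\le g(m)\le L_{j+1}$. If $s>m$, then $g(s)\le f(m)+s-m\le L_{j+1}$. In both cases $(j,L_j)\prec(j+1,L_{j+1}+1)$.

Let $u>w$. The mirrored argument gives
\begin{equation}\label{eq:left}
 L_j\ge m-f(m)+1\qquad\text{and}\qquad L_{j+1}\le f(m)-1.
\end{equation}
If $s\ge m$, then $g(s)\ge f(m)-1\ge L_{j+1}$. If $s<m$, then $g(s)\ge f(m)-1+s-m\ge L_{j+1}$. In both cases $(j+1,L_{j+1})\prec(j,L_j+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be almost $1$-Lipschitz. Agents on different sides of a gap of length more than $1$ never interact. Treating the parts separately, we may assume that consecutive initial opinions are at distance at most $1$. Consider any finite sequence of updates, and choose a cut $\theta$ between two consecutive initial opinions. The tokens stay within at most $\ell$ consecutive columns. By Lemmas~\ref{lem:sandwich} and~\ref{lem:loads}, their transfers form a stack process when read \emph{backwards in time}. By Theorem~\ref{thm:stack}, only $\O(n\log\ell)$ updates cross $\theta$. Every update crosses at least one of the $\ell-1$ gaps between consecutive initial opinions, and the first statement follows.

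For the second statement, suppose that $f(m)=p$ and $f(m+j)\ge p+j+2$. Then $m\ge p+2$. As in~\cite{HKLS26}, place $m-p$ agents at $0$, $p$ agents at $1$, and $j$ agents at $2$. An agent at $0$ sees $m$ agents and moves to $1$. There it sees $m+j$ agents, only $p+j+1$ of whom have a positive opinion, so it returns to $0$. If instead $f(m+j)\le f(m)-2$, then $f^*(m+j)\ge f^*(m)+j+2$. We apply the construction to $f^*$ and negate all opinions.
\end{proof}

\begin{example}
Let $f(1)=f(2)=1$ and $f(m)=3$ for $m\ge3$. This selector is strictly $2$-Lipschitz, and~\cite{HKLS26} shows that its synchronous dynamics need not converge. It is almost $1$-Lipschitz, so its asynchronous dynamics never cycle. \hfill$\blacksquare$
\end{example}

For \klarge, the same token picture gives a bound without the logarithm.

\begin{proposition}\label{prop:klarge}
Every asynchronous \klarge-HKS converges after at most $2n(\ell-1)$ updates.
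\end{proposition}

\begin{proof}
Fix a cut and follow the tokens forwards in time. In a transfer to the right, \eqref{eq:right} implies $f(m)<m$. Thus $f(m)=k$, and the token lands in a row greater than $k$. By~\eqref{eq:left}, a transfer to the left starts in a row less than $k$. A token that has moved right therefore never moves left again. So each of the $\ell-1$ gaps is crossed at most $2n$ times.
\end{proof}

\section{Stack Processes}
\label{sec:stacks}

In this section we prove Theorem~\ref{thm:stack}. Fix a finite sequence of moves starting at time $0$. We may assume that columns $0$ and $1$ are among the $D$ columns. Only the first $n$ slots of these columns are ever occupied, and the letters $z,z'$ range over these $nD$ slots.

Every move accesses one slot from the left and another slot from the right. So the number of moves between columns $0$ and $1$ is the number of accesses from the left minus the number of accesses from the right, summed over all slots in positive columns. We split this sum over groups of tokens called clans. We then show that, up to a total error of $\O(n\log D)$, only certain exposed clans contribute, and we count them. The reflection $j\mapsto1-j$ maps stack processes to stack processes, so every statement below has a mirror image.

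\subsection{Islands and Clans}

We begin with a simple invariant.

\begin{lemma}\label{lem:sides}
If a token is above a hole at time $t$, then at all times up to $t$ it is above that hole and strictly on the same side of it, left or right.
\end{lemma}

\begin{proof}
Tokens descend and holes ascend, which gives the first claim. Within a column, all tokens are below all holes, so the two never share a column. They could thus change sides only by being exchanged with each other. But then the token would be below the hole.
\end{proof}

A token is \emph{$z$-high} if it is in $z$ or above, and a hole is \emph{$z$-low} if it is in $z$ or below. No column contains both. The columns with a $z$-low hole separate the remaining columns into intervals. The $z$-high tokens in one such interval, if there are any, form a \emph{$z$-island}. The \emph{extent} of an island is the smallest interval of columns containing it. Within the extent of a $z$-island, all slots $\preceq z$ are occupied by tokens.

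By Lemma~\ref{lem:sides}, two tokens of one $z$-island stay in a common $z$-island as long as both are $z$-high. Hence a $z$-island at time $t$ shares tokens with at most one $z$-island at time $t+1$, its \emph{successor}. Islands may merge or vanish, but they never split. Under the successor relation, the $z$-islands of all times form a forest. We call its trees the \emph{$z$-clans}, and write $z(X)=z$ for a $z$-clan $X$.

A \emph{pile} is a column $P$ that is non-empty at time $0$. From now on, $L_P$ denotes its number of tokens at that time. The piles of a $z$-island at time $0$ are the columns of its tokens. A later island inherits the piles of its predecessors, and the piles of a clan are those of its last island. The following facts are immediate.
\begin{compactenum}
\item[(F1)] Distinct $z$-islands at the same time have disjoint sets of piles. The initial column of each token in an island is a pile of that island.
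\item[(F2)] For $z'\prec z$, every $z$-island is contained in a $z'$-island at the same time, and containment is compatible with successors. The piles of the former are piles of the latter. In this sense, every $z$-clan is contained in a $z'$-clan.
\end{compactenum}
The \emph{mass} $m(X)$ of a clan is the sum of $L_P$ over its piles. Its \emph{hull} $H(X)$ is the smallest interval of columns containing all its islands.

The next lemma says that a token run over by an island cannot get ahead again unless the island retreats.

\begin{lemma}\label{lem:behind}
Let $I_{t_0},\dots,I_{t_1}$ be successive $z$-islands, each of which has a token in some column $\ge j$. Suppose the extent of $I_{t_0}$ contains $j$, and let $\phi$ be a token in column $j$ that is in $z$ or below at time $t_0$. Then $\phi$ stays in columns $\le j$ until time $t_1$.
\end{lemma}

\begin{proof}
We claim that at each time $t\in[t_0,t_1]$, no hole below $\phi$ lies between $\phi$ and a token of $I_t$. Any such hole is $z$-low, so the claim holds at $t_0$. If it fails at time $t+1$, then the hole lies between $\phi$ and every token of $I_{t+1}$, including one that also belongs to $I_t$. By Lemma~\ref{lem:sides}, the claim already fails at time $t$.

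Suppose $\phi$ moves from column $j$ to column $j+1$ between times $t$ and $t+1\le t_1$. It is exchanged with a hole below it, so by the claim $I_t$ has no token right of column $j$. After the move, column $j$ contains a $z$-low hole. The tokens common to $I_t$ and $I_{t+1}$ thus lie left of $j$, and so does all of $I_{t+1}$. This is a contradiction.
\end{proof}

Consequently, a clan can sweep only an area proportional to the available mass.

\begin{lemma}\label{lem:area}
Let $X$ be a $z$-clan, let $z'\preceq z$, and let $A$ be the $z'$-clan containing $X$. The columns of $H(X)$ contain at most $2m(A)$ slots $s$ with $z'\preceq s\preceq z$.
\end{lemma}

\begin{proof}
Let $a$ be the left end of $H(X)$. Take an island $I_{t_0}$ of $X$ whose extent contains $a$, and follow its successors up to the last island $I_{t_1}$ of $X$. Fix a column $c$ in the extent of $I_{t_1}$. For $a\le j\le c$, let $t(j)\ge t_0$ be the first time from which on every $I_t$ has a token in a column $\ge j$. The times $t(j)$ are non-decreasing in $j$.

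The extent of $I_{t(j)}$ contains $j$. This is clear if $t(j)=t_0$. Otherwise $I_{t(j)-1}$ lies left of $j$ and shares a token with $I_{t(j)}$. So at time $t(j)$, all slots of column $j$ between $z'$ and $z$ are occupied. Their tokens belong to the $z'$-island containing $I_{t(j)}$, and hence come from piles of $A$. By Lemma~\ref{lem:behind}, they stay in columns $\le j$ until time $t_1$. The tokens obtained for different $j$ are therefore distinct, and the columns $a,\dots,c$ contain at most $m(A)$ of the slots in question. The mirrored argument applies to the rest of the hull.
\end{proof}

\subsection{The Balance of a Clan}

The \emph{clan of a token} in slot $z=(j,h)$ is the clan of its $z$-island. For a $z$-clan $X$, consider all moves in which a token enters or leaves $z$ and has clan $X$ while it is in $z$. Such a move counts $+1$ if its other column is $j-1$, and $-1$ if its other column is $j+1$. The sum is the \emph{balance} $b(X)$. We call $X$ \emph{right-exposed} if $j\in H(X)$ and $X$ has a pile $P<j$. \emph{Left-exposed} clans are defined by reflection.

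\begin{lemma}\label{lem:balance}
There are numbers $e(X)\ge0$, with sum at most $4n(1+\ln D)$ over all clans, such that $b(X)\le e(X)+2$ if $X$ is right-exposed, and $b(X)\le e(X)$ otherwise.
\end{lemma}

\begin{proof}
Order the piles uniformly at random, and call the first pile of an island its \emph{leader}. The leader of a token in slot $z$ is the leader of its $z$-island. For a fixed token, the pile sets of these islands grow over time by (F2). So the token never returns to an earlier leader, and its expected number of leaders is at most $\sum_{i\le D}1/i$. Fix an order for which the number $K$ of pairs of a token and one of its leaders is at most $n(1+\ln D)$. A token \emph{joins $P$ in $z$} if it is in $z$ at the first time it has leader $P$, which may be time $0$. Let $J(P,z)$ be the number of such tokens. These numbers sum to $K$.

\smallskip\noindent\emph{Step 1: one leader and one slot.}
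Fix $z=(j,h)$ and a pile $P$ that leads some $z$-island. The $z$-islands led by $P$ form a sequence $I_0,\dots,I_\tau$ of successors that starts at time $0$. Let $\sigma_t$ be $-1$, $0$, or $1$ according to whether the extent of $I_t$ lies left of $j$, contains $j$, or lies right of $j$. Then $\sigma_t=0$ if and only if $z$ holds a token with leader $P$. Since successive islands share a token, $|\sigma_{t+1}-\sigma_t|\le1$.

Define $b_P(z)$ like the balance, but for tokens that have leader $P$ while they are in $z$. Then $b(X)$ is the sum of $b_P(z)$ over the leaders $P$ of the islands of $X$. Consider the move from time $t$ to time $t+1\le\tau$. If a token joins $P$ in $z$ at time $t+1$, the move contributes at most $1\le\sigma_{t+1}-\sigma_t+2$ to $b_P(z)$. Otherwise it contributes exactly $\sigma_{t+1}-\sigma_t$, as the following cases show.
\begin{compactitem}
\item A token of $I_t$ leaves $z$, say to the left. Then column $j-1$ had a $z$-low hole, so all other tokens of $I_t$ lie right of $j$. Slot $z$ now holds a hole. Hence $\sigma$ changes from $0$ to $1$. Leaving to the right is symmetric.
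\item A token of $I_{t+1}$ has just entered $z$, say from the left. It had leader $P$ before, so it belonged to $I_t$ by (F1) and (F2). Slot $z$ held a hole. Hence $\sigma$ changes from $-1$ to $0$. Entering from the right is symmetric.
\item In all other cases the contribution is $0$. Slot $z$ holds a token with leader $P$ at both times or at neither, so $\sigma_{t+1}=\sigma_t$.
\end{compactitem}
After time $\tau$, at most one more move contributes, and only if $\sigma_\tau=0$. Say that \emph{$P$ passes $z$} if $\sigma_0=-1$ and $\sigma_\tau\ge0$. If $\sigma_0=0$, then the initial token in $z$ joins $P$ there. Summing over all moves, we obtain
\begin{equation}\label{eq:leader}
 b_P(z)\le
 \begin{cases}
 2J(P,z)+2&\text{if $P$ passes $z$,}\\
 2J(P,z)&\text{otherwise.}
 \end{cases}
\end{equation}
For each $z$-clan $X$, there is exactly one leader $P$ for which $I_\tau$ is the last island of $X$. If this $P$ passes $z$, then $X$ is right-exposed. For all other leaders, $I_\tau$ has a successor with a different leader, and we say that \emph{$P$ is absorbed at $z$}.

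\smallskip\noindent\emph{Step 2: absorbed leaders.}
Fix $P$. Suppose that $P$ passes $z=(j,h)$ and is absorbed at $z$. Write $\tau(z)$ for the time $\tau$ above, and let $t(z)\ge1$ be the first time from which on $\sigma_t\ge0$. Then $\sigma_{t(z)}=0$. We charge $z$ to the token that occupies it at time $t(z)$. This token has leader $P$.

Suppose a token $\phi$ is charged for both $z$ and $z'=(j',h')\prec z$. Tokens only descend, so $t(z)<t(z')$. At time $\tau(z)+1$, the $z$-island with pile $P$ has a pile that precedes $P$ in the order. By (F2), so does the $z'$-island containing it. Hence $t(z')\le\tau(z')\le\tau(z)$, and Lemma~\ref{lem:behind} gives $j'\le j$. At time $t(z')-1$, the $z'$-island led by $P$ lies left of $j'$. But it contains the $z$-island led by $P$, which has a token in a column $\ge j$. This is a contradiction.

So there are at most $K$ pairs $(P,z)$ such that $P$ passes $z$ and is absorbed at $z$. Let $e(X)$ be the sum of the right-hand sides of~\eqref{eq:leader} over the leaders of $X$, omitting the term $2$ for the last leader. These numbers sum to at most $4K$.
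\end{proof}

\subsection{Counting Exposed Clans}

So far we have not used shift invariance. It implies that every row is either \emph{rising}, which means that $(j,h)\prec(j+1,h)$ for all $j$, or \emph{falling}, which means the opposite. A \emph{layer} is a maximal set of consecutive rows of the same kind.

The slots of a layer form an interval of $\prec$. Indeed, let rows $h$ and $h+1$ be of different kinds, and let $i,j$ be any columns. One of the two rows weakly increases from column $i$ to column $j$. So either $(i,h)\preceq(j,h)\prec(j,h+1)$ or $(i,h)\prec(i,h+1)\preceq(j,h+1)$.

\paragraph{Segments.}
We arrange all clans in one forest. The \emph{parent} of a $z$-clan is the $z'$-clan containing it, where $z'$ is the next slot below $z$. The clans that have a given pile $P$ form a path $\pi_P$ to a root. As a token from $P$ descends, its clan moves along $\pi_P$ towards the root.

A clan is \emph{central} if its hull contains $0$ or $1$. Parents of central clans are central. For a central clan $X$, let $\rho(X)=\max H(X)\ge0$, so that the hull contains the columns $1,\dots,\rho(X)$. A rising row $h$ \emph{meets $z$ at column $i$} if $(i-1,h)\prec z\preceq(i,h)$. A \emph{block} of $X$ consists of an integer $r\ge1$ and a set of $v$ rising rows $h\le m(X)$, each of which meets $z(X)$ at a column in $[r,\rho(X)]$. The \emph{size} of the block is $rv$. Let $V(X)$ be the maximum of $m(X)$ and the sizes of all blocks of $X$ and of its central descendants. Define $\bar\rho(X)$ and $\bar V(X)$ in the same way for the reflected process. All five quantities $m,\rho,\bar\rho,V,\bar V$ are non-decreasing towards the root.

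Join a central clan to its parent if the two agree in
\[
 \lfloor\log_2m\rfloor,\quad\lfloor\log_2V\rfloor,\quad\lfloor\log_2\bar V\rfloor,\quad\lfloor\log_{3/2}\rho\rfloor,\quad\lfloor\log_{3/2}\bar\rho\rfloor,
\]
where $\log0=-\infty$. We call the resulting components \emph{segments}. The children of a clan have disjoint sets of piles, so at most one of them has more than half its mass. Hence every segment is a path. Its \emph{top} is the clan farthest from the root.

Let $s_P$ be the number of segments that meet $\pi_P$. On this path, $m$, $V$, and $\bar V$ lie in $[L_P,nD]$, while $\rho$ and $\bar\rho$ lie in $[0,D]$. Thus $s_P=\O(\log(nD/L_P))$. There are at most $D$ piles, so concavity of the logarithm yields
\begin{equation}\label{eq:segments}
 \sum_{\text{segments }S}m(\text{top of }S)\;\le\;\sum_PL_P\,s_P\;=\;\O(n\log D).
\end{equation}

\begin{lemma}\label{lem:count}
Consider a segment with top $X_0$. Count its right-exposed clans whose slot lies in a column $\ge1$, leaving out those whose slot lies in a falling row of the layer of $z(X_0)$. Their number is at most $28\,m(X_0)$.
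\end{lemma}

\begin{proof}
Let $X_1$ be the other end of the segment. Put $z_0=z(X_0)$, $z_1=z(X_1)$, $M=m(X_0)$, $R=\rho(X_0)$, and $k=\lceil R/2\rceil$. Then $m(X_1)<2M$, $V(X_1)<2V(X_0)$, and $\rho(X_1)\le R+k$. The counted clans have distinct slots. These lie between $z_1$ and $z_0$, in the columns $1,\dots,\rho(X_1)$. In particular, we may assume $R\ge1$.

Let $Q$ be the set of slots between $z_1$ and $z_0$ in the columns $1,\dots,R$. Lemma~\ref{lem:area} gives $|Q|\le4M$. So at most $8M$ counted slots $(j,h)$ satisfy $(j,h)\in Q$ or $(j-k,h)\in Q$. Call the other counted slots \emph{shallow}. We show that there are at most $20M$ of them.

Let $(j,h)$ be shallow. Then $R<j\le R+k$, so $1\le j-k\le R$, and $(j-k,h)$ is not between $z_1$ and $z_0$. If row $h$ were falling, we would have $(j,h)\preceq z_0\prec(j-k,h)$. This would put $z_0$ in the layer of row $h$, which we have excluded. So row $h$ is rising, and $(j-k,h)\prec z_1\preceq(j,h)$. It therefore meets $z_1$ at a column in $[k,\rho(X_1)]$. Moreover, the clan is right-exposed, so it has a pile $P<j$ with $(P,L_P)\succeq(j,h)\succ(P,h)$. This gives $h\le m(X_1)$.

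Suppose that $v$ rows contain shallow slots, and let $d\le k$ be the largest number of shallow slots in one row. We need to bound $vd$. We have just seen that these rows form a block of $X_1$ with $r=k$, so
\begin{equation}\label{eq:rows}
 vk\le V(X_1)<2V(X_0).
\end{equation}
If $V(X_0)\le5M$, we are done. Otherwise $V(X_0)=rv'>5M$ is the size of a block with $v'$ rows of a central clan $X'$, which is $X_0$ or one of its descendants. Here $v'\le m(X')\le M$ and $r\le\rho(X')\le R\le2k$. By~\eqref{eq:rows}, we have $v\le4v'$.

Let $(j,h)$ be the rightmost shallow slot in a row that has $d$ of them. Then $(j-t,h)\succeq z_1$ for $0\le t<d$. Let $h'$ be a row of the block, and suppose it meets $z(X')$ at column $i\in[r,\rho(X')]$. Then $(i,h')\succeq z(X')\succeq z_0\succeq(j,h)$. By shift invariance,
\[
 z(X')\succ(i-t,h')\succeq(j-t,h)\succeq z_1\qquad\text{for }1\le t<\min\{d,r\}.
\]
All these slots $(i-t,h')$ lie in columns of $H(X')$. Applying Lemma~\ref{lem:area} to $X'$ and $X_1$, we obtain $v'(\min\{d,r\}-1)\le4M$. Hence $v'\min\{d,r\}\le5M<v'r$. It follows that $v'd\le5M$ and $vd\le20M$.
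\end{proof}

It remains to decide, for each clan, on which side of the cut we count.

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
We give every clan one of three \emph{types}. Clans that are not central have type $\mathsf{O}$. In a segment with top $X_0$, a clan has type $\mathsf{L}$ if its slot lies in a falling row of the layer of $z(X_0)$, and type $\mathsf{R}$ otherwise. Since layers are intervals of $\prec$, the type changes at most once within a segment. So along $\pi_P$ it changes at most $2s_P$ times. By~\eqref{eq:segments}, only $\O(n\log D)$ moves change the type of the clan of the moving token.

Let $\omega(X)=1$ if $X$ has type $\mathsf{R}$ and its slot lies in a column $\ge1$. Let $\omega(X)=-1$ if $X$ has type $\mathsf{L}$ and its slot lies in a column $\le0$. Let $\omega(X)=0$ otherwise. For a move, let $X_{\rm left}$ and $X_{\rm right}$ be the clans of the moving token in the left and the right of its two slots. By the definition of the balance,
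\[
 \sum_X\omega(X)\,b(X)=\sum_{\text{moves}}\bigl(\omega(X_{\rm right})-\omega(X_{\rm left})\bigr).
\]
In a move between columns $0$ and $1$, both clans are central. So if the two clans of a move have the same type, its term is $1$ if the move is between columns $0$ and $1$, and $0$ otherwise. Each of the remaining $\O(n\log D)$ terms is at least $-2$. The number of moves between columns $0$ and $1$ is therefore at most $\sum_X\omega(X)b(X)+\O(n\log D)$.

By Lemma~\ref{lem:balance} and its mirror image, $\sum_X\omega(X)b(X)$ is at most $\O(n\log D)$ plus twice the number of right-exposed clans with $\omega=1$ and left-exposed clans with $\omega=-1$. In each segment, Lemma~\ref{lem:count} bounds the number of the former by $28\,m(X_0)$. The slots of the latter lie in falling rows, which become rising under reflection. So the mirror image of Lemma~\ref{lem:count} gives the same bound for them. Summing over all segments with~\eqref{eq:segments} completes the proof.
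\end{proof}

\section{Lower Bounds}
\label{sec:lower}

The maximum already requires $\Omega(n\ell)$ updates in the worst case. Place $n-\ell+1$ agents at $1$ and one agent at each of $2,\dots,\ell$. For $i=1,\dots,\ell-1$, move all agents from $i$ to $i+1$. This takes $\sum_{i<\ell}(n-\ell+i)\ge n(\ell-1)/2$ updates. In particular, Proposition~\ref{prop:klarge} is tight up to a constant factor for $k=1$.

We now show that the logarithm in Theorem~\ref{thm:main} cannot be removed.

\begin{theorem}\label{thm:lower}
There is a $1$-Lipschitz selector $f$ with the following property. Whenever $\lambda=\min\{\ell,n/\ell\}$ exceeds an absolute constant, there is an asynchronous $f$-HKS with at most $n$ agents and at most $\ell$ opinions whose worst-case convergence time is $\Omega(n\ell\log\lambda)$.
\end{theorem}

The idea is to push a crowd to the right and to the left in turn, compressing it by a factor of $4$ each time. Whenever the crowd moves right, half of it walks through a dense set of $\Omega(\ell)$ opinions, one opinion at a time.

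\begin{proof}
For $t\ge0$, let $k_t=4^t$ and $m_t=k_t+k_{t+1}-1$, and let $m_{-1}=1$. For $m_{t-1}\le m\le m_t$, define
\[
 f(m)=\begin{cases}k_t&\text{if $t$ is odd,}\\ m+1-k_t&\text{if $t$ is even.}\end{cases}
\]
The two formulas agree at every $m_t$, so $f$ is a $1$-Lipschitz selector. For odd $t$, we have $f(m_t)=k_t$ and hence $f(m)\le\max\{k_t,m+1-k_{t+1}\}$ for all $m$. This gives the following rule.
\begin{quote}
$(\ast)$ Let $t$ be odd. If the largest opinion that an agent sees is held by at least $k_t$ agents, and fewer than $4k_t$ of the agents it sees hold other opinions, then the largest opinion is its best response.
\end{quote}
For even $t$, the same argument applies to $f^*$ and gives $(\ast)$ with the smallest opinion in place of the largest.

\smallskip\noindent\emph{The instance.}
Let $s=\lfloor\ell/4\rfloor$ and $u_i=i/(2s)$ for $0\le i\le s$. For $1\le i\le s$, place one agent at $u_i$ and one at $1+u_i$. These $2s$ agents are never activated. Let $t_0$ be the smallest odd number with $k_{t_0}\ge\max\{\ell,n/\ell\}$. Let $w$ be the largest power of $4$ with $N:=wk_{t_0}\le n/2$. Then $\lambda/128\le w\le\ell/2$ and $N>n/8$.

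Take intervals of integers $J_{t_0}\supset J_{t_0+1}\supset\dots\supset J_{t_1}$ with $|J_{t_0}|=w$ and $J_{t_1}=\{0,1,2,3\}$, such that $J_{t+1}$ is the right quarter of $J_t$ for odd $t$ and the left quarter for even $t$. Place $k_{t_0}$ agents on each integer in $J_{t_0}$. In total we use $N+2s\le n$ agents and $w+2s\le\ell$ opinions.

\smallskip\noindent\emph{The updates.}
Stage $t$, for $t_0\le t<t_1$, starts with $k=k_t$ agents on each integer in $J_t$. It ends with $4k$ agents on each integer in $J_{t+1}$. Note that $s\le k/4$.

In an even stage, we repeatedly take an agent from the rightmost occupied integer. We activate it until it reaches the leftmost integer of $J_{t+1}$ that has fewer than $4k$ agents. When it is at an integer $v$ on its way, it sees at least $k$ agents at $v-1$ and at most $2k+1+2s<4k$ agents elsewhere. By $(\ast)$, it moves to $v-1$.

In an odd stage, we first move $s$ agents from $1$ to the right end of $J_t$. We then proceed as in an even stage, with left and right exchanged. Rule $(\ast)$ justifies every step from an integer $v$ to $v+1$, except the step from $0$ to $1$ while opinion $1$ has $k-s+e$ agents with $0\le e<s$.

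In that case, suppose the moving agent is at $u_i$, where $0\le i\le s$. It sees $2k+e+i+1$ agents in $[0,1+u_i]$, and for $i=0$ at most $k$ further agents at $-1$. The total $m$ lies in $[m_{t-1},m_t]$, so $f(m)=k$. Exactly $k-s+e+i$ of these agents lie in $[1,1+u_i]$. Hence the agent moves to $1$ if $e+i\ge s$, and to $u_{e+i+1}$ otherwise. In particular, it eventually reaches $1$. As long as its destination is at least $2$, we have $e=0$, and it visits all of $u_1,\dots,u_s$.

\smallskip\noindent\emph{The count.}
Let $t\le t_1-2$ be odd. The integer $1$ lies in the left quarter of $J_{t+1}$, so at least three quarters of the integers in $J_{t+1}$ are at least $2$. Each of them receives $3k$ agents. Since $N=4k|J_{t+1}|\ge64k$, at least $\frac{9}{16}N-s\ge N/2$ agents visit all of $u_1,\dots,u_s$ in this stage. There are $\Omega(\log w)$ such stages, which gives $\Omega(Ns\log w)=\Omega(n\ell\log\lambda)$ updates.
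\end{proof}

If $\ell\le n^{1-\varepsilon}$ with $0<\varepsilon<1$, then $\lambda\ge\ell^{\varepsilon}$. In this range, Theorems~\ref{thm:main} and~\ref{thm:lower} match up to a factor that depends only on $\varepsilon$.

\section{Conclusion and Future Work}

For asynchronous ordinal HKS, there are only two possibilities. Either the rank selector admits a cycle of length two, or every sequence of updates ends after $\O(n\ell\log\ell)$ steps. A simple condition on the increments of the selector decides between them, and the time bound is optimal for $\ell\le n^{1-\varepsilon}$.

Two questions remain open. The first concerns $\ell$ close to $n$. In terms of $n$ alone, we have shown that the worst case over all convergent selectors lies between $\Omega(n^2)$ and $\O(n^2\log n)$. Our lower bound loses its logarithm in this range, because a dense set of opinions forces large loads and leaves little room to compress the crowd. We conjecture that the answer is $\Theta(n^2)$. The second concerns the median. Theorem~\ref{thm:lower} uses a selector designed for the purpose, and we have not determined whether the median also needs the logarithmic factor.

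\end{document}
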